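\documentclass[reqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sx}[1]{\langle #1\rangle}

\begin{document}
\title{\Large\bfseries Kernels of the Lawrence representations of mapping class groups from homology classes in configuration spaces}
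\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $k^{th}$ Lawrence representation of the mapping class group of a closed surface is its action on the homology of the universal abelian covering of the space of $k$ ordered points on the surface. Margalit asked whether one of these representations is faithful. We determine their kernels for all $k$ and every genus $g\geq2$. Let $\pi$ be the surface group and $N$ its commutator subgroup. The $k^{th}$ kernel consists exactly of the classes which act by inner automorphisms on the quotient of $\pi$ by the $(k+1)^{st}$ term of the lower central series of $N$. It follows that for $g\geq3$ none of the Lawrence representations is faithful, although their kernels have trivial intersection.
\end{abstract}

\tableofcontents

\section{Introduction}

Lawrence \cite{La} constructed representations of braid groups on the homology of abelian coverings of configuration spaces in the punctured disc. For one particle this is the Burau representation, which has a kernel when there are at least five strands. A second particle removes the kernel, by the theorem of Bigelow \cite{Bi} and Krammer \cite{Kr}. For a closed surface of genus $g\geq3$, it is not known whether the mapping class group is linear, and one would like to repeat this passage from one particle to several. Margalit formulated the construction, and asked whether it is faithful for some number $k$ of particles \cite[Question 1.2]{Ma}.

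The case $k=1$ is the Magnus representation. For surfaces with one boundary component, Suzuki \cite{Su} found elements in its kernel, and Church and Farb \cite{CF} proved that the kernel is infinitely generated. For several particles the closest results concern untwisted coefficients. Moriyama \cite{Mo} showed that, for a surface with one boundary component, the kernels of the actions on the compactly supported cohomology of ordered configuration spaces form the Johnson filtration. Ordinary homology and closed surfaces were then studied in \cite{BMW,Lo,LS}. A different family of coverings, with Heisenberg deck group, was introduced in \cite{BPS} and examined for kernels in \cite{DM}.

We answer Margalit's question negatively for every $k$ and every $g\geq3$. The answer comes from an exact description of the kernels, Theorem \ref{T:kernel}, which is a version of Moriyama's theorem for closed surfaces and twisted coefficients.

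\subsection{Homological tools}
Let $S$ be a closed oriented surface of genus $g\geq2$, with $\pi=\pi_1(S,*)$, $N=[\pi,\pi]$ and $H=\pi/N$. Let $C_k$ be the space of $k$ distinct ordered points in $S$. We use the following objects:
\begin{itemize}
\item the universal abelian covering $\tilde C_k\to C_k$, whose deck group is $H^k$ (Lemma \ref{L:cover});
\item the homology $H_*(\tilde C_k;\Z)$, which is a module over $R=\Z[H^k]$;
\item the duality between this homology and the cohomology of $S^k$ relative to its diagonals (Proposition \ref{P:dual}).
\end{itemize}
A homeomorphism of $S$ acts on $C_k$, and its lifts to $\tilde C_k$ differ by deck transformations.

\begin{defn}[Lawrence representations]
The $k^{th}$ Lawrence representation of the mapping class group $\Mod(S)$ is its action on $H_*(\tilde C_k;\Z)$, defined up to deck transformations. Its kernel is the group of classes which have a lift acting as the identity.
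\end{defn}

\begin{defn}[Johnson filtration of the commutator subgroup]
Put $N_1=N$ and $N_{j+1}=[N,N_j]$. We define
$$\cJ_k:=\ker\big(\Mod(S)\to\Out(\pi/N_{k+1})\big).$$
\end{defn}

\subsection{The kernels}

\begin{thm}[Kernel of the $k^{th}$ Lawrence representation]\label{T:kernel}
Let $g\geq2$, $k\geq1$ and $\varphi\in\Mod(S)$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\varphi\in\cJ_k$.
\item[(b)] Some lift of $\varphi$ acts as the identity on $H_*(\tilde C_k;\Z)$.
\item[(c)] Some lift of $\varphi$ acts as the identity on $H_k(\tilde C_k;\Z)$ modulo its $R$-torsion.
\end{enumerate}
\end{thm}

So the kernel is the same whether one uses the whole integral homology, its middle degree, or the middle degree over the fraction field of $R$. We write $\gamma_k\Gamma$ for the lower central series of a group $\Gamma$, with $\gamma_1\Gamma=\Gamma$.

\begin{thm}[Answer to Margalit's question]\label{T:answer}
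For every $g\geq2$ we have
$$\gamma_k\cJ_1\subseteq\cJ_k\qquad\text{and}\qquad\bigcap_{k\geq1}\cJ_k=\{1\}.$$
If $g\geq3$, every $\cJ_k$ contains a free group of rank two. Hence no Lawrence representation of $\Mod(S)$ is faithful in genus at least three.
\end{thm}

\begin{rmk}[Comparison with braid groups]
Bigelow and Krammer use a variable which counts how two particles wind around each other. In positive genus this winding is null-homologous, so the variable is absent. Theorem \ref{T:answer} measures the effect: the image of the $k^{th}$ representation is an extension of the image of the first one by a nilpotent group of class less than $k$.
\end{rmk}

\subsection{Other coverings and other coefficients}
The implication (a)$\Rightarrow$(b) holds at the level of chains, and it does not need an abelian deck group.

\begin{thm}[Coverings induced from the surface]\label{T:general}
Let $N\subseteq\pi$ be any characteristic subgroup of infinite index. Let $X\to S$ be the associated covering and $G=\pi/N$ its deck group.
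\begin{enumerate}
\item Let $f$ be an orientation preserving homeomorphism which fixes $*$ and induces the identity on $\pi/N_{k+1}$. Then $f$ acts as the identity on $H_*(C_k;W)$, for every $\Z[G^k]$-module $W$.
\item Let $g\geq3$. Suppose that a non-trivial mapping class has a lift to $X$ which commutes with $G$ and is the identity on $H_1(X;\Z)$. Then, for every $k$, the classes which have a representative as in (1) contain a free group of rank two.
\end{enumerate}
\end{thm}

For these coverings, therefore, an unfaithful action for one particle cannot be made faithful by adding particles. Since $W$ is arbitrary, the negative answer in Theorem \ref{T:answer} also holds for every intermediate abelian covering of $C_k$ and every specialisation of the variables.

\subsection{Questions}
In genus two our results show that either all Lawrence representations are faithful or none is, according as $\cJ_1$ is trivial or not (Remark \ref{R:two}). We do not decide between these cases. We also make no claim about the linearity of $\Mod(S)$, or about coverings which record the mutual winding of the particles, such as those of \cite{BPS}.

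\subsection*{Structure of the paper}
Section \ref{S:not} fixes the notation. In Section \ref{S:hom} we replace configuration spaces by pairs of spaces and compute in which degrees their homology lies. Section \ref{S:triv} introduces homology classes supported on loops and proves that $\cJ_k$ acts trivially. In Section \ref{S:det} we correct these classes so that they no longer involve the base point, and use them to prove the converse. Section \ref{S:unf} treats faithfulness.

\section{Notations}\label{S:not}

Until the end of Section \ref{S:triv}, $N$ denotes any characteristic subgroup of infinite index in $\pi$, and $G=\pi/N$. Homology is integral unless coefficients are shown.

\begin{notation}[The covering surface]
Let $X\to S$ be the covering with group $N$. Fix a point $o$ above $*$ and put $O=G\cdot o$. For $w\in\pi$ we denote by $\bar w$ its image in $G$. The lift of $w$ which starts at $o$ ends at $\bar w o$. The surface $X$ is not compact, so $N$ is free, $H_n(X)=0$ for $n\geq2$, and
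$$M:=H_1(X)=N/N_2$$
is a free abelian group. The action of $G$ on $M$ is induced by conjugation in $\pi$.
\end{notation}

\begin{notation}[The free Lie ring]\label{N:lie}
We use the following classical facts \cite[Chapter 5]{MKS}. Sending group commutators to brackets $x\otimes y-y\otimes x$ defines a natural injection
$$\lambda_j:N_j/N_{j+1}\longrightarrow M^{\otimes j}.$$
Its image $L_j$ is the degree $j$ part of the free Lie ring on $M$. The abelian group $M^{\otimes j}/L_j$ is torsion-free, and the Dynkin operator gives a natural projection of $M^{\otimes j}\otimes\mathbb Q$ onto $L_j\otimes\mathbb Q$.
\end{notation}

\begin{rmk}[Based lifts]\label{R:lifts}
We view $\Mod(S)$ as a subgroup of $\Out(\pi)$. Every automorphism $\alpha$ in a class $\varphi$ is induced by a homeomorphism $f$ which represents $\varphi$ and fixes $*$ \cite[Chapter 8]{FM}. The lift $\tilde f$ of $f$ which fixes $o$ is called the \emph{based lift}. It acts on $M$ as $\alpha$ does, and it commutes with $G$ if $\alpha$ is the identity on $G$.

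Pushing $*$ along a loop $w$ composes $\alpha$ with conjugation by $w^{\pm1}$. The pushing isotopy lifts to an isotopy between the new based lift and $\bar w^{\pm1}\tilde f$. So, up to isotopy through lifts of homeomorphisms of $S$:
\begin{itemize}
\item every lift to $X$ of a representative of $\varphi$ is a based lift;
\item the based lift is unchanged if $\alpha$ is composed with conjugation by an element of $N$.
\end{itemize}
\end{rmk}

For integers $0\leq i\leq j$ we write $(i,j]=\{i+1,\dots,j\}$.

\section{Coverings and homology groups}\label{S:hom}

\begin{defn}[Relative homology groups]
For a finite ordered set $I$, let $\Delta_I\subseteq X^I$ be the set of points such that $x_i\in Gx_j$ for some $i\neq j$. Let $A_I\subseteq X^I$ be the set of points with some coordinate in $O$. We define two $\Z[G^I]$-modules:
$$P_I:=H_{|I|}(X^I,\Delta_I),\qquad Q_I:=H_{|I|}(X^I,\Delta_I\cup A_I).$$
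In particular $Q_\emptyset=\Z$. For $I=(0,k]$ we use the subscript $k$, and we omit subscripts of $\Delta$ and $A$ when they are clear.
\end{defn}

The space $X^k\setminus\Delta$ is a connected covering of $C_k$ with deck group $G^k$.

\begin{lem}\label{L:cover}
If $N=[\pi,\pi]$, then $X^k\setminus\Delta$ is the universal abelian covering $\tilde C_k$.
\end{lem}
\begin{proof}
The map $H_1(C_k)\to H_1(S^k)=H^k$ is onto, and its kernel is generated by the meridians of the diagonals $\{x_i=x_j\}$. Choose two simple closed curves in $S$ which cross once. Let $x_i$ run along the first and $x_j$ along the second, and fix the other points away from both. This gives a torus in $S^k$ which meets the diagonals in a single transverse point. So each meridian is null-homologous in $C_k$.
\end{proof}

\begin{prop}[Duality]\label{P:dual}
The singular chain complex $C=C_*(X^k,\Delta)$ consists of free $\Z[G^k]$-modules. For every $\Z[G^k]$-module $W$ there are isomorphisms
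$$H_n(C_k;W)\cong H^{2k-n}\big(\Hom_{\Z[G^k]}(C,W)\big).$$
They are natural for deck transformations in the centre of $G^k$, and for lifts of orientation preserving homeomorphisms of $S$ which commute with $G$.
\end{prop}
\begin{proof}
The group $G^k$ acts freely on $X^k$. The module $W$ defines a local system on the whole closed oriented manifold $S^k$, and $C_k$ is the complement of a subcomplex. The statement is Lefschetz duality for this subcomplex.
\end{proof}

We give $S$ its usual cell structure, with vertex $*$, with $2g$ edges and with one $2$-cell. Let $B\subseteq X$ be the preimage of the $1$-skeleton. The next proof uses deletion and contraction of edges for configuration spaces indexed by graphs, as in \cite{EH}.

\begin{lem}[Concentration in one degree]\label{L:pure}
\leavevmode
\begin{enumerate}
\item $H_n(X^I,\Delta\cup A)=0$ for $n\neq|I|$.
\item The cross product $H_1(X,O)^{\otimes I}\to Q_I$ is injective.
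\item The map $H_{|I|}(B^I,B^I\cap(\Delta\cup A))\to Q_I$ is surjective.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Y$ be either $X$ or $B$, and intersect all subspaces with $Y^I$. For a simple graph $\Gamma$ with vertex set $I$, let $\Delta_\Gamma$ be the union of the sets $\{x_i\in Gx_j\}$ over the edges $\{i,j\}$ of $\Gamma$. Put
$$T_Y(\Gamma):=H_*(Y^I,\Delta_\Gamma\cup A).$$
We show, by induction on the number of edges, that $T_Y(\Gamma)$ lies in degree $|I|$ and that $T_B(\Gamma)\to T_X(\Gamma)$ is onto.

The homology of $(Y,O)$ is free abelian and lies in degree one, and $H_1(B,O)\to H_1(X,O)$ is onto. If $\Gamma$ has no edges, the K\"unneth formula gives $T_Y(\Gamma)=H_1(Y,O)^{\otimes I}$, and both claims follow.

Now let $e=\{i,j\}$ be an edge. The set $\{x_i\in Gx_j\}$ is the disjoint union of the sets $\{x_i=hx_j\}$, for $h\in G$. By excision,
$$H_*(\Delta_\Gamma\cup A,\ \Delta_{\Gamma-e}\cup A)\cong\bigoplus_{h\in G}T_Y(\Gamma/e),$$
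where multiple edges of $\Gamma/e$ are merged. By induction this group lies in degree $|I|-1$, while $T_Y(\Gamma-e)$ lies in degree $|I|$. The exact sequence of the triple therefore shows that $T_Y(\Gamma)$ lies in degree $|I|$, and it reduces to
$$0\to T_Y(\Gamma-e)\to T_Y(\Gamma)\to\bigoplus_{h\in G}T_Y(\Gamma/e)\to0.$$
This sequence is natural in $Y$, so the surjectivity passes to $\Gamma$ as well.

The complete graph gives (1) and (3). Statement (2) follows by composing the injections $T_X(\Gamma-e)\to T_X(\Gamma)$.
\end{proof}

Outside $\Delta$, at most one coordinate lies in $O$. Hence excision and Lemma \ref{L:pure} give the following.

\begin{coro}[Face maps]\label{C:face}
The homology of $(\Delta_I\cup A_I,\Delta_I)$ lies in degree $|I|-1$, where it equals $\bigoplus_{m\in I}\Z[O]\otimes Q_{I\setminus\{m\}}$. There is an exact sequence
$$0\longrightarrow P_I\longrightarrow Q_I\xrightarrow{\ (\partial_m)_{m\in I}\ }\bigoplus_{m\in I}\Z[O]\otimes Q_{I\setminus\{m\}},$$
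in which $\partial_m$ takes the part of the boundary that lies in $\{x_m\in O\}$.
\end{coro}

\section{Mapping classes which act trivially}\label{S:triv}

\subsection{Homology classes}
We use simplices of ordered points along a path. In the untwisted setting they appear in Moriyama's work \cite{Mo}, and in Beilinson's description of the truncated group ring \cite[Section 3]{DG}.

\begin{defn}[Simplex classes]
Let $w\in\pi$, and let $\tilde w:[0,1]\to X$ be its lift starting at $o$. For $i<j$, consider the map
$$\{0\leq t_{i+1}\leq\dots\leq t_j\leq1\}\longrightarrow X^{(i,j]},\qquad (t_m)\longmapsto(\tilde w(t_m)).$$
We orient the simplex as a subset of the cube. Its boundary maps to $\Delta\cup A$, so we obtain a class $\sx{w}_{ij}\in Q_{(i,j]}$, which depends only on $w\in\pi$. We put $\sx{w}_{ii}=1$.
\end{defn}

A based lift $\tilde f$, acting on all coordinates, sends $\sx{w}_{ij}$ to $\sx{\alpha(w)}_{ij}$. It commutes with cross products and with permutations of the coordinates. Cutting the simplex according to the number of parameters below $1/2$ gives
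\begin{equation}\label{E:concat}
\sx{ww'}_{il}=\sum_{j=i}^{l}\sx{w}_{ij}\times\bar w\sx{w'}_{jl},
\end{equation}
where $\bar w$ acts on each coordinate of the second factor.

\begin{lem}\label{L:gen}
The $\Z[G^k]$-module $Q_k$ is generated by the cross products of simplex classes and their images under permutations of the coordinates.
\end{lem}
\begin{proof}
The complement of $\Delta\cup A$ in $B^k$ is a disjoint union of open $k$-cells. Such a cell is obtained by placing the $k$ labelled points on edges of $B$ which project to edges of $S$ in a prescribed way, with a prescribed order on each edge of $S$. These are the only cells of the pair $(B^k,B^k\cap(\Delta\cup A))$. Each is a translate of a product of simplices along generators of $\pi$, up to a permutation of coordinates. Now apply Lemma \ref{L:pure}(3).
\end{proof}

\begin{defn}[Triangular matrices]
Let $\cT$ be the ring of upper triangular matrices $(x_{ij})_{0\leq i\leq j\leq k}$ with $x_{ij}\in Q_{(i,j]}$, whose entries are multiplied by the cross product. We call $j-i$ the \emph{length} of the entry $x_{ij}$. For $w\in N$ we put $\rho(w)=(\sx{w}_{ij})$.
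\end{defn}

By \eqref{E:concat}, $\rho$ is a homomorphism from $N$ to the unitriangular matrices of $\cT$. Using the cross product and Lemma \ref{L:pure}(2), we regard $M^{\otimes j}$ as a subgroup of $Q_{(i,i+j]}$.

\begin{lem}[Commutators]\label{L:comm}
If $w\in N_j$, then the entries of $\rho(w)-1$ of length less than $j$ vanish, and each entry of length $j$ equals $\lambda_j(w)$.
\end{lem}
\begin{proof}
For $j=1$ this is the definition. Let $\cT^p$ be the ideal of matrices whose entries of length less than $p$ vanish. For $x\in\cT^p$ and $y\in\cT^q$, with $p,q\geq1$, the group commutator of $1+x$ and $1+y$ is congruent to $1+xy-yx$ modulo $\cT^{p+q+1}$. Also, the entries of length $j$ are additive on the group $1+\cT^j$. The lemma follows by induction on $j$.
\end{proof}

\subsection{The action on chains}

\begin{prop}\label{P:chain}
Suppose that $\alpha$ is the identity on $\pi/N_{k+1}$. Then the map induced by $\tilde f$ on $C=C_*(X^k,\Delta)$ is chain homotopic to the identity over $\Z[G^k]$.
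\end{prop}
\begin{proof}
The lift $\tilde f$ commutes with $G$ and fixes $O$ pointwise. For $w\in\pi$ we have $\alpha(w)=vw$ with $v\in N_{k+1}$. By Lemma \ref{L:comm}, the classes $\sx{v}_{ij}$ vanish for $0<j-i\leq k$. So \eqref{E:concat} shows that $\tilde f$ fixes all simplex classes of length at most $k$. By Lemma \ref{L:gen}, it is the identity on $Q_k$ and on $Q_{k-1}$.

Let $C'=C_*(\Delta\cup A,\Delta)\subseteq C$ and $C''=C/C'$. By Lemma \ref{L:pure} and Corollary \ref{C:face}, the homology of $C''$ lies in degree $k$ and that of $C'$ in degree $k-1$. Consider the complex
$$T=\big[\,H_k(C'')\longrightarrow H_{k-1}(C')\,\big]$$
in degrees $k$ and $k-1$, whose differential is the connecting map. We have just seen that $\tilde f$ is the identity on $T$.

To compare $C$ with $T$, define a subcomplex $C^\circ\subseteq C$ as follows. It agrees with $C$ in degrees above $k$. In degree $k$ it consists of the chains with boundary in $C'$, in degree $k-1$ of the cycles of $C'$, and it vanishes below. There is an exact sequence
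$$0\to\tau_{\geq k-1}C'\to C^\circ\to\tau_{\geq k}C''\to0,$$
where $\tau$ denotes the truncation which preserves homology in the indicated degrees. Taking homology classes defines a chain map $C^\circ\to T$. By the five lemma, both arrows in
$$C\longleftarrow C^\circ\longrightarrow T$$
are quasi-isomorphisms. Both commute with $\tilde f$. So $\tilde f$ is the identity of $C$ in the derived category of $\Z[G^k]$-modules. Since $C$ is a complex of free modules which is bounded below, $\tilde f$ is chain homotopic to the identity.
\end{proof}

Propositions \ref{P:dual} and \ref{P:chain} prove Theorem \ref{T:general}(1). For $N=[\pi,\pi]$ and $W=R$ we obtain the implication (a)$\Rightarrow$(b) of Theorem \ref{T:kernel}. The implication (b)$\Rightarrow$(c) is immediate.

\section{Detecting the filtration}\label{S:det}

In this section $N=[\pi,\pi]$ and $G=H\cong\Z^{2g}$. We put $\Lambda=\Z[H]$, and we denote by $K$ the fraction field of $R=\Z[H^k]$. For $h\in H$, the element $h_m\in R$ is $h$ placed in the $m^{th}$ factor. For $I\subseteq(0,k]$, a subscript $K$ on a $\Z[H^I]$-module means extension of scalars to $K$. This is an exact functor.

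\subsection{Two properties of the module $M$}

\begin{lem}\label{L:tf}
For every $j\geq1$, the module $M^{\otimes j}$ is non-zero and torsion-free over $\Z[H^j]$. The map $M^{\otimes k}\to(Q_k)_K$ is injective.
\end{lem}
\begin{proof}
The group $N$ is free and non-trivial, so $M\neq0$. Let $a_1,b_1,\dots,a_g,b_g$ be the standard generators of $H$. The cellular chain complex of $(X,O)$ gives
$$H_1(X,O)=\Lambda^{2g}/\Lambda\cdot(1-b_1,\ a_1-1,\ \dots,\ 1-b_g,\ a_g-1).$$
The entries of this vector have no common factor in the unique factorisation domain $\Lambda$. So $H_1(X,O)$ is torsion-free, and it embeds in a free $\Lambda$-module.

All the abelian groups involved are torsion-free, so tensor powers over $\Z$ preserve these inclusions. Hence $M^{\otimes j}\subseteq H_1(X,O)^{\otimes j}$ embeds in a free $\Z[H^j]$-module. The last assertion follows from Lemma \ref{L:pure}(2) and the flatness of $K$.
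\end{proof}

\begin{lem}\label{L:H1}
For the diagonal action of $H$, we have $H^1(H;L_j)=0$ for all $j\geq1$.
\end{lem}
\begin{proof}
Put $V=M^{\otimes(j-1)}$, which is free abelian. Then $\Lambda\otimes V$ is a free $\Lambda$-module, so $H^n(H;\Lambda\otimes V)=0$ for $n<2g$, and in particular for $n\leq2$.

Let $Z$ be the module of cellular $1$-cycles of $X$, and let $\mathfrak a\subseteq\Lambda$ be the augmentation ideal. The sequences
$$0\to Z\to\Lambda^{2g}\to\mathfrak a\to0,\qquad 0\to\Lambda\to Z\to M\to0$$
remain exact after tensoring with $V$. Since $\mathfrak a\otimes V\subseteq\Lambda\otimes V$ has no invariants, the first gives $H^1(H;Z\otimes V)=0$. The second then gives $H^1(H;M^{\otimes j})=0$.

By Notation \ref{N:lie}, the quotient $M^{\otimes j}/L_j$ embeds equivariantly in $M^{\otimes j}\otimes\mathbb Q$. By Lemma \ref{L:tf} it has no non-zero invariants. Hence $H^1(H;L_j)$ injects into $H^1(H;M^{\otimes j})=0$.
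\end{proof}

\subsection{Homology classes without base point}
Simplex classes lie in the groups $Q_I$. Only the subgroups $P_I$ are seen by the configuration space of the closed surface, so we have to cancel the faces $\partial_m$. We do this by diagonalising the matrix of one loop.

Let $\cT_K$ be the $K$-algebra of upper triangular matrices with entries $x_{ij}\in(Q_{(i,j]})_K$. For $w\in\pi$ we put
$$\chi_j(w)=\bar w_1\cdots\bar w_j\in K,\qquad\rho(w)_{ij}=\chi_j(w)^{-1}\sx{w}_{ij},$$
with $\chi_0=1$. Formula \eqref{E:concat} says that $\rho$ is a homomorphism from $\pi$ to the units of $\cT_K$. It extends the homomorphism already defined on $N$.

\begin{defn}[Derivations]
Let $1\leq m\leq k$. Let $\cT_{K,m}$ be the $\cT_K$-bimodule of matrices whose $(i,j)$ entry lies in $(\Z[O]\otimes Q_{(i,j]\setminus\{m\}})_K$ if $i<m\leq j$, and is zero otherwise. Here the factor $\Z[O]$ is placed in the coordinate $m$. Let $E_m\in\cT_{K,m}$ have the point $o$ as its $(m-1,m)$ entry, and no other non-zero entries. We define $D_m:\cT_K\to\cT_{K,m}$ by
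$$(D_mx)_{ij}=(-1)^{m-i-1}\,\partial_m(x_{ij})\qquad\text{for }i<m\leq j.$$
\end{defn}

\begin{lem}\label{L:der}
The map $D_m$ is a $K$-linear derivation, and $D_m\rho(w)=\rho(w)E_m-E_m\rho(w)$.
\end{lem}
\begin{proof}
Let $x\in Q_{(i,j]}$ and $y\in Q_{(j,l]}$. The Leibniz rule for the cross product gives $\partial_m(x\times y)=\partial_mx\times y$ if $m\leq j$, and $\partial_m(x\times y)=(-1)^{j-i}x\times\partial_my$ if $m>j$. The sign in the definition of $D_m$ turns this into the ordinary Leibniz rule.

The simplex defining $\sx{w}_{ij}$ has two faces which need not map to $\Delta$. On the face $t_{i+1}=0$ we have $x_{i+1}=o$, and on the face $t_j=1$ we have $x_j=\bar wo$. After multiplication by $(-1)^{m-i-1}$, they carry the signs $-1$ and $+1$ respectively. Thus
$$(D_m\rho(w))_{ij}=\chi_j(w)^{-1}\Big(\delta_{m,j}\,\bar w_m\,\sx{w}_{i,m-1}\times o-\delta_{m,i+1}\;o\times\sx{w}_{mj}\Big).$$
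Since $\chi_m(w)^{-1}\bar w_m=\chi_{m-1}(w)^{-1}$, this is the $(i,j)$ entry of $\rho(w)E_m-E_m\rho(w)$.
\end{proof}

Fix $a\in\pi\setminus N$. The diagonal entries $d_j=\chi_j(a)^{-1}$ of $\rho(a)$ are distinct. Let $d$ be the diagonal matrix which they form. There is a unique unitriangular $u\in\cT_K$ such that $\rho(a)u=ud$, given by the recursion
\begin{equation}\label{E:u}
(d_j-d_i)\,u_{ij}=\sum_{l=i+1}^{j}\rho(a)_{il}\times u_{lj}.
\end{equation}

\begin{defn}[Corrected classes]
For $w\in N$ and $1\leq j\leq k$, let $c_j(w)$ be the $(0,j)$ entry of $u^{-1}\rho(w)u$.
\end{defn}

\begin{prop}\label{P:closed}
The class $c_j(w)$ belongs to $(P_j)_K$.
\end{prop}
\begin{proof}
Apply $D_m$ to $\rho(a)u=ud$. By Lemma \ref{L:der}, the matrix $y=D_mu+E_mu$ satisfies $\rho(a)y=yd$. It is strictly upper triangular, and
$$(d_j-d_i)\,y_{ij}=\sum_{l>i}\rho(a)_{il}\times y_{lj}.$$
Induction on the length gives $y=0$. So $D_mu=-E_mu$, and consequently $D_m(u^{-1})=u^{-1}E_m$. It follows that
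$$D_m\big(u^{-1}\rho(w)u\big)=u^{-1}\Big(E_m\rho(w)+\big(\rho(w)E_m-E_m\rho(w)\big)-\rho(w)E_m\Big)u=0.$$
All the faces of $c_j(w)$ therefore vanish, and Corollary \ref{C:face} applies.
\end{proof}

\begin{rmk}[Two particles]
For $j=2$ the corrected class is
$$c_2(w)=\sx{w}_{02}+\frac{\sx{w}_{01}\times\sx{a}_{12}}{1-\bar a_2}-\frac{\sx{a}_{01}\times\sx{w}_{12}}{1-\bar a_1}.$$
It is a triangle together with two cylinders, which cap off the two sides of the triangle where a particle sits at the base point.
\end{rmk}

\subsection{Proof of (c)$\Rightarrow$(a) in Theorem \ref{T:kernel}}

Let $F$ be a lift of $\varphi$ which is the identity on $H_k(\tilde C_k)$ modulo torsion. It has the form $F=(h^{(1)}\tilde f,\dots,h^{(k)}\tilde f)$, where $\tilde f$ is a based lift and $h^{(m)}\in H$.

\subsection*{Step I (Passing to the relative homology)}
Proposition \ref{P:dual} with $W=K$ gives
$$H_k(\tilde C_k)_K\cong\Hom_K\big((P_k)_K,K\big).$$
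The inclusion of $M^{\otimes k}=H_k(X^k)$ in $Q_k$ factors through $P_k$. By Lemma \ref{L:tf}, the space $(P_k)_K$ is non-zero and contains $M^{\otimes k}$. In particular, $H_k(\tilde C_k)$ is not a torsion module.

We have $F(rv)=\alpha(r)F(v)$ for $r\in R$ and $v\in H_k(\tilde C_k)$. Taking a non-torsion element $v$, we see that $\alpha$ is the identity on $H$. So $F$ commutes with the deck group, and by duality it is the identity on $(P_k)_K$.

\subsection*{Step II (Normalising the lift)}
On $M^{\otimes k}$, the map $F$ is the tensor product of the automorphisms $h^{(m)}\tilde f$ of $M$. This product is the identity, so each factor is a scalar, hence equal to $\pm1$.

The module $M$ surjects onto $N/[\pi,N]$, which is free abelian of rank $\binom{2g}{2}-1>0$. Both $H$ and $\alpha$ act trivially on this quotient, so all the signs are $+1$. Since $M$ is torsion-free over $\Lambda$, all the elements $h^{(m)}$ are equal. By Remark \ref{R:lifts} we can change the representative of $\varphi$ so that
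\begin{equation}\label{E:norm}
\alpha\text{ is the identity on }\pi/N_1,\qquad\tilde f\text{ is the identity on }M\text{ and on }(P_k)_K.
\end{equation}
By the same remark, \eqref{E:norm} remains true if we compose $\alpha$ with conjugation by an element of $N$.

\subsection*{Step III (The action on the corrected classes)}
Let $1\leq j\leq k$. Suppose that \eqref{E:norm} holds and that $\alpha$ is the identity on $\pi/N_j$. For $w\in\pi$ write
$$\alpha(w)=\theta(w)\,w,\qquad\theta(w)\in N_j.$$
We claim that $\theta(w)\in N_{j+1}$ for every $w\in N$.

The lift $\tilde f$ acts on $\cT_K$ by an automorphism of $K$-algebras, and it sends $\rho(w)$ to $\rho(\theta(w))\rho(w)$. By Lemma \ref{L:comm} it fixes the entries of length less than $j$ of every $\rho(w)$. By \eqref{E:u}, it also fixes the entries of length less than $j$ of $u$ and of $u^{-1}$.

Now let $w\in N$. The matrix $\rho(w)-1$ is strictly upper triangular, and $c_j(w)$ is the $(0,j)$ entry of $u^{-1}(\rho(w)-1)u$. Hence $c_j(w)$ is the sum of $\sx{w}_{0j}$ and of products of entries of length less than $j$. Using Lemma \ref{L:comm} again, we obtain
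\begin{equation}\label{E:var}
\tilde f\,c_j(w)-c_j(w)=\sx{\alpha(w)}_{0j}-\sx{w}_{0j}=\lambda_j(\theta(w)).
\end{equation}

Choose a non-zero element $z\in M$. By Proposition \ref{P:closed}, the class $c_j(w)\times z^{\otimes(k-j)}$ lies in $(P_k)_K$. By \eqref{E:norm}, both this class and $z$ are fixed by $\tilde f$. So \eqref{E:var} gives
$$\lambda_j(\theta(w))\otimes z^{\otimes(k-j)}=0\quad\text{in }(Q_k)_K.$$
By Lemma \ref{L:tf} the same equality holds in $M^{\otimes k}$. Therefore $\lambda_j(\theta(w))=0$, which proves the claim.

\subsection*{Step IV (From the commutator subgroup to the surface group)}
We have $\theta(ww')=\theta(w)\cdot w\,\theta(w')\,w^{-1}$. So $\theta$ induces a crossed homomorphism $\pi\to N_j/N_{j+1}\cong L_j$. By Step III it vanishes on $N$, and hence it factors through $H$. By Lemma \ref{L:H1} there is an element $v\in N_j$ such that
$$\theta(w)\equiv vwv^{-1}w^{-1}\pmod{N_{j+1}}\qquad\text{for all }w\in\pi.$$
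We compose $\alpha$ with conjugation by $v^{-1}$. The new representative is the identity on $\pi/N_{j+1}$ and still satisfies \eqref{E:norm}.

Applying Steps III and IV for $j=1,\dots,k$, we reach a representative of $\varphi$ which is the identity on $\pi/N_{k+1}$. Thus $\varphi\in\cJ_k$, and the proof of Theorem \ref{T:kernel} is complete. \qed

\section{Unfaithfulness in genus at least three}\label{S:unf}

We use four published results.
\begin{enumerate}
\item[(K)] (Kaloujnine \cite{Ka}.) Let $\Gamma=\Gamma_0\supseteq\dots\supseteq\Gamma_r=\{1\}$ be a series of normal subgroups. The automorphisms which preserve the series and induce the identity on its $r$ factors form a nilpotent group of class at most $r-1$.
\item[(I)] (Ivanov \cite{Iv}.) Every infinite normal subgroup of $\Mod(S)$ contains a free group of rank two. For $g\geq3$, every non-trivial normal subgroup is infinite.
\item[(S)] (Suzuki \cite{Su}; see \cite{CF} for this formulation.) Let $\Sigma$ have genus two and one boundary component, and let $\Pi$ be its fundamental group, based on the boundary. Some non-trivial element of $\Mod(\Sigma)$ acts as the identity on $\Pi/\Pi''$, where $\Pi''$ is the second derived subgroup.
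\item[(J)] (See \cite{BL,Pa}.) The kernels of the maps $\Mod(S)\to\Out(\pi/\gamma_n\pi)$ have trivial intersection.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{T:answer}]
Let $\cA$ be the group of automorphisms of $\pi$ which represent mapping classes and are the identity on $\pi/N_2$. It surjects onto $\cJ_1$. Its elements act trivially on $M$, and hence on every quotient $N_j/N_{j+1}$. We apply (K) to the series of $\pi/N_{k+1}$ with the $k$ factors
$$\pi/N_2,\quad N_2/N_3,\quad\dots,\quad N_k/N_{k+1}.$$
It shows that $\gamma_k\cA$ acts trivially on $\pi/N_{k+1}$. So $\gamma_k\cJ_1\subseteq\cJ_k$.

Since $N_{k+1}\subseteq\gamma_{2k+2}\pi$, statement (J) gives $\bigcap_k\cJ_k=\{1\}$.

Now let $g\geq3$, and embed $\Sigma$ in $S$ with the base point on $\partial\Sigma$. The complement has positive genus, so extension by the identity is an injective map $\Mod(\Sigma)\to\Mod(S)$ \cite[Theorem 3.18]{FM}. Consider the image of the class given by (S). It fixes the loops in the complement of $\Sigma$, and it changes the loops in $\Sigma$ by elements of $\Pi''\subseteq N_2$. These two kinds of loops generate $\pi$, so we obtain a non-trivial element of $\cJ_1$.

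By (I), the normal subgroup $\cJ_1$ contains a free group $\Phi$ of rank two. Then $\cJ_k$ contains $\gamma_k\Phi$, which is a non-abelian free group. By Theorem \ref{T:kernel}, $\cJ_k$ is the kernel of the $k^{th}$ Lawrence representation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:general}(2)]
Let $\cA'$ be the group of automorphisms which represent mapping classes and are the identity on both $\pi/N$ and $N/N_2$. Since $N$ is characteristic, the image of $\cA'$ in $\Mod(S)$ is normal. It is non-trivial by the hypothesis and Remark \ref{R:lifts}, so by (I) it contains a free group $\Phi$ of rank two.

We apply (K) to the $k+1$ factors $\pi/N_1,N_1/N_2,\dots,N_k/N_{k+1}$. It shows that $\gamma_{k+1}\cA'$ acts trivially on $\pi/N_{k+1}$. Hence every element of the non-abelian free group $\gamma_{k+1}\Phi$ has a representative as in part (1).
\end{proof}

\begin{rmk}[Genus two]\label{R:two}
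The group $\cJ_1$ lies in the Torelli group, which is torsion-free. So for $g=2$ it is either trivial or infinite. In the first case all the groups $\cJ_k$ are trivial. In the second case the proof of Theorem \ref{T:answer} shows that none of them is. Thus in genus two Margalit's question is equivalent to its case $k=1$.
\end{rmk}

\end{document}
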